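\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}_p}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symb}{\mathrm{Symb}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}

\title[The multiplicity of the Hecke eigenvalue zero]{An elementary bound on the multiplicity of the Hecke eigenvalue zero}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p\nmid N$ be a prime. Sardari showed by modularity lifting that, for $p\geq5$, the kernel of $\T$ on cusp forms of level $N$ and even weight $k$ has dimension bounded independently of $k$. We give a short proof with modular symbols, valid for every $p$ and every $k\geq 2$. In Sardari's range our bound is the multiplicity of $0$ for $\T$ modulo $p$ in his weight $k'\leq (p+3)/2$. His paper states the bound with the multiplicity in characteristic zero. We do not prove that sharper form, and we point out a gap in the step which claims it.
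\end{abstract}
\maketitle

\section{Introduction}
\subsection{Motivation}
The trace formula counts eigenvalues in an interval well, but says little about how often a single eigenvalue repeats. For the Laplacian on $\SL_2(\Z)\backslash\mathbb{H}$ it saves only a logarithm, although the cuspidal spectrum is expected to be simple. The same happens for a fixed Hecke operator when the weight grows.

Let $S_{k,\chi}(N)$ be the space of cusp forms of weight $k\geq2$, level $N$ and character $\chi$. For a prime $p\nmid N$, let $m_p(\lambda,k,\chi,N)$ be the multiplicity of $\lambda$ as an eigenvalue of
\[
\T\Big(\sum a_nq^n\Big)=\sum a_{np}q^n+\chi(p)p^{k-1}\sum a_nq^{pn}
\]
on this space. For fixed $p$ and $N$, Serre's equidistribution theorem \cite{Serre} gives $m_p(\lambda,k,\chi,N)=o(k)$, and its effective form \cite{MS} gives $O(k/\log k)$.

Sardari \cite{Sardari} showed that $m_p(0,k,\chi,N)=O(1)$ for $p\geq5$ and $k$ even. His proof uses $p$-adic Hodge theory, the weight part of Serre's conjecture, and the finiteness of Galois deformation rings given by the Taylor--Wiles method. Calegari and Sardari \cite{CS} then proved that, for $p>2$, only finitely many non-CM eigenforms of level $N$ and even weight have $a_p=0$. Their proof also rests on the finiteness of a global deformation ring.

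We obtain the bound without Galois representations. Fix an embedding $\bar\Q\to\bar\Q_p$. Let $\bar m_p(0,k,\chi,N)$ be the multiplicity of $0$ as a root of the characteristic polynomial of $\T$ on $S_{k,\chi}(N)$, reduced to $\bar\F_p$. Let $\Symb_k(\F)$ be the space of modular symbols of weight $k$, level $N$ and character $\chi$ over a finite field $\F$ of characteristic $p$; see Section~\ref{symbols}.

\begin{thm}\label{mainthm}
Let $p\geq5$ and let $k>0$ be even. Let $k'$ be the integer determined by
\begin{equation}\label{kprime}
2\leq k'\leq \frac{p+3}{2},\qquad k'-1\equiv\pm(k-1)\pmod{p+1}.
\end{equation}
Then
\[
m_p(0,k,\chi,N)\leq\tfrac12\dim_{\F}\ker\big(\T\mid\Symb_{k'}(\F)\big)\leq\bar m_p(0,k',\chi,N).
\]
In particular $m_p(0,k,\chi,N)\leq\dim S_{k',\chi}(N)$ is bounded independently of $k$.
\end{thm}

Theorem~\ref{strong} extends the boundedness to $p=2,3$ and to odd weights.

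The integer $k'$ is the one in \cite[Theorem 1.1]{Sardari}, but the inequality printed there is
\begin{equation}\label{printed}
m_p(0,k,\chi,N)\leq m_p(0,k',\chi,N).
\end{equation}
Theorem~\ref{mainthm} gives \eqref{printed} whenever the nonzero eigenvalues of $\T$ on $S_{k',\chi}(N)$ are $p$-adic units. \emph{We do not prove \eqref{printed} in general, and we do not know whether it is true.}

The argument of \cite{Sardari} does not establish \eqref{printed} either. For each residual representation and set of inertial types, it bounds the multiplicity by the dimension of $R/pR$, where $R$ is the finite $\Z_p$-algebra called $R_D/P_{\min}R_D$ there. Like ours, this is a bound in characteristic $p$. The last step equates this dimension with the number of corresponding forms of weight $k'$ with $a_p=0$. That requires $R$ to be flat over $\Z_p$, but flatness is shown only for a ring of which $R$ is a quotient. Forms whose $a_p$ is a nonzero non-unit produce torsion in $R$. For example, $S_4(\Gamma_0(8))$ is spanned by $\eta(2z)^4\eta(4z)^4$, which has $a_{11}=-44$. The ring $R$ built from its mod $11$ representation is nonzero, while $m_{11}(0,4,1,8)=0$.

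For $p=3$, where the first inequality of Theorem~\ref{mainthm} still holds, the analogue of \eqref{printed} is false. The newform 26.6.a.a of \cite{LMFDB} has weight $6$ and $a_3=0$. Here $k'=2$, and the eigenvalues of $\mathcal{T}_3$ on $S_2(\Gamma_0(26))$ are $1$ and $-3$.

\subsection{Outline of the proof}
We view a modular symbol as a $\GL_2(\Z_p)$-map $\phi$ from polynomials of degree $k-2$ to a representation of $\GL_2(\Q_p)$ which does not depend on $k$. We evaluate $\phi$ at one well-chosen polynomial, and only then rescale and reduce modulo $p$. If $\T\phi=0$, the resulting vector $w$ satisfies
\[
tX^{(p-1)(k-1)}t\,w=-\chi(p)w,\qquad\text{where } t=\mat p001,\quad X=\mat1101-1.
\]
The operator $X$ is nilpotent on $w$, and we pass to the last nonzero vector $v$ among $w,Xw,X^2w,\dots$. The large exponent then disappears: $v$ satisfies $X^{p-1-e}tX^etv=-\chi(p)v$ with $0\leq e\leq p-1$. This relation produces a mod $p$ symbol of weight $k'$ killed by $\T$.

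Several ideas are borrowed. The chosen polynomial comes from Pollack's half-logarithm \cite{Pollack}. The relations in Proposition~\ref{vector} are modelled on the Wach module for $a_p=0$ written down by Berger, Li and Zhu \cite[\S3.1]{BLZ}. Studying a representation through $X$ and $t$ is Colmez's idea \cite{Colmez}, and our representation is a model of Emerton's completed cohomology \cite{Emerton}. The contraction argument in Lemma~\ref{level} is familiar from Hida theory; compare also \cite{Paskunas}.

The local phenomenon behind Theorem~\ref{mainthm} is that the $p$-adic representation of $\GL_2(\Q_p)$ attached to $a_p=0$ has supersingular reduction. This is known from \cite{Breuil} in small weights, and from the $p$-adic Langlands correspondence \cite{BB,Berger} in general. We use no theorem from the papers named in this outline. Our input is the classical theory of modular symbols recalled in Theorem~\ref{classical}.

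\subsection{Notations}
Until Section~\ref{final}, $p\nmid N$ is any prime and $k\geq2$ is any integer. Put $r=k-2$, $h=k-1$ and $\zeta=\chi(p)$. Let $L/\Q_p$ be a finite extension containing the values of $\chi$, with integers $\OO$, uniformizer $\varpi$ and residue field $\F$. Let $G=\GL_2(\Q_p)$ and $K=\GL_2(\Z_p)$, and let $K(p)$ be the kernel of $K\to\GL_2(\F_p)$. Put
\[
u=\mat1101,\quad t=\mat p001,\quad s=\mat100p,\quad X=u-1,\quad Q=Q(u)=\sum_{a=0}^{p-1}u^a.
\]
Then $tu=u^pt$, $us=su^p$, and $st=ts$ is the scalar matrix $p$. In characteristic $p$ we have $Q=X^{p-1}$ and $tX=X^pt$.

Let $V_r(A)$ be the homogeneous polynomials of degree $r$ in $x,y$ over a ring $A$, with the action $\mat abcd P=P(ax+cy,bx+dy)$. It is killed by $X^{r+1}$. If $r!\in A^\times$, it has the basis $y^r,Xy^r,\dots,X^ry^r=r!\,x^r$.

Let $\Gamma$ be the group of $\gamma=\mat abcd\in\GL_2(\Z[1/p])$ with $\det\gamma>0$ and $N\mid c$, and put $\chi(\gamma)=\chi(d)$. Then $\Gamma\cap K=\Gamma_0(N)$, and $G=\Gamma K$ by the Iwasawa decomposition. The subset $\mathcal R=\{t,ut,\dots,u^{p-1}t,s\}$ of $\Gamma$ represents $KtK/K$.

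\section{Modular symbols with $\T\Phi=0$}\label{symbols}
Let $\Delta_0$ be the group of divisors of degree zero on $\mathbb{P}^1(\Q)$. For a $\Z[\chi]$-algebra $A$, let $\Symb_k(A)$ be the module of maps $\Phi:\Delta_0\times V_r(A)\to A$, additive in the first variable and linear in the second, such that
\[
\Phi(\gamma D,\gamma P)=\chi(\gamma)\Phi(D,P)\qquad(\gamma\in\Gamma_0(N)).
\]
The Hecke operator is $(\T\Phi)(D,P)=\sum_{g\in\mathcal R}\chi(g)\Phi\big(g^{-1}D,(pg^{-1})P\big)$.

\begin{thm}[Manin, Eichler--Shimura, Ash--Stevens]\label{classical}
\leavevmode
\begin{enumerate}
\item $\Delta_0$ is finitely presented over $\Z[\Gamma_0(N)]$. In particular, $\Symb_k$ commutes with flat base change.
\item As a $\C[\T]$-module, $\Symb_k(\C)\cong S_{k,\chi}(N)^{\oplus2}\oplus E$, where the eigenvalues on $E$ have the form $\xi+\xi'p^{k-1}$ with $\xi,\xi'$ roots of unity.
\item If $6\in A^\times$, then $\Symb_k(A)$ is Hecke-equivariantly the group $H^1_c$ of $\Gamma_0(N)\backslash\mathbb H$ with coefficients in the dual of $V_r(A)$ twisted by $\chi$.
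\end{enumerate}
\end{thm}
\begin{proof}
See \cite{Manin}, \cite[Chapter 5]{Bellaiche} and \cite[Proposition 4.2]{AS}.
\end{proof}

The eigenvalues on $E$ are $p$-adic units, so
\begin{equation}\label{ES}
\dim_L\ker\big(\T\mid\Symb_k(L)\big)=2m_p(0,k,\chi,N).
\end{equation}

\subsection{A representation containing all weights}
For $A\in\{L,\OO,\F\}$, let $\Pi(A)$ be the module of functions $F:\Delta_0\times G\to A$, additive in the first variable and continuous in the second, such that
\[
F(\gamma D,\gamma g)=\chi(\gamma)F(D,g)\qquad(\gamma\in\Gamma).
\]
The group $G$ acts by right translation, and the scalar matrix $p$ acts by $\zeta$.

Let $D_1,\dots,D_\mu$ generate $\Delta_0$ over $\Z[\Gamma_0(N)]$. Since $G=\Gamma K$, every value of $F$ is a $\Z[\chi]$-linear combination of values of the $\mu$ functions $F(D_j,\cdot)$ on the compact group $K$. Consequently:
\begin{itemize}
\item every element of $\Pi(L)$ is bounded;
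\item every element of $\Pi(\F)$ is fixed by an open subgroup of $K$;
\item $\dim\Pi(\F)^J\leq\mu\,[K:J]$ for every open subgroup $J\subset K$.
\end{itemize}

\begin{lem}\label{dictionary}
The formula $\Phi(D,P)=\phi(P)(D,1)$ defines an isomorphism from $\Hom_K(V_r(A),\Pi(A))$ to $\Symb_k(A)$. Under it,
\begin{equation}\label{Hecke}
\T\phi=\sum_{a=0}^{p-1}u^at\,\phi\,su^{-a}+s\,\phi\,t,
\end{equation}
where matrices to the left of $\phi$ act on $\Pi(A)$ and those to the right act on $V_r(A)$.
\end{lem}
\begin{proof}
The inverse is given by $\phi(P)(\gamma D,\gamma\kappa)=\chi(\gamma)\Phi(D,\kappa P)$ for $\gamma\in\Gamma$ and $\kappa\in K$. This is well defined because $\Gamma\cap K=\Gamma_0(N)$. Formula \eqref{Hecke} follows from $(gF)(D,1)=\chi(g)F(g^{-1}D,1)$ for $g\in\mathcal R$.
\end{proof}

\subsection{The relation imposed by $\T\phi=0$}
\begin{prop}\label{vector}
There is a subspace $\bar W\subset\Pi(\F)$ of dimension $2m_p(0,k,\chi,N)$ such that every $w\in\bar W$ satisfies
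\begin{align}
tX^{(p-1)h}t\,w&=-\zeta w,\label{frob}\\
\diag(a,d)\,w&\in d^r\big(1+X\F[X]\big)w\qquad(a,d\in\Z_p^\times).\label{torus}
\end{align}
\end{prop}
\begin{proof}
Let $\phi\in\Hom_K(V_r(L),\Pi(L))$ satisfy $\T\phi=0$. Consider the linear map
\[
\alpha=Q^h\,t\,\phi\,t^{-1}:V_r(L)\to\Pi(L).
\]
It commutes with $u^p$. Its source is killed by $X^h$, and so is its image, because
\[
X^h\alpha=(u^p-1)^h\,t\phi t^{-1}=t\phi X^ht^{-1}=0.
\]
In $L[u]/(X^h)$ the element $u$ is a polynomial in $u^p$, by the binomial series with exponent $1/p$. Hence $\alpha$ commutes with $u$. So does $s\phi t$, since $us\phi t=s\phi u^pt=s\phi tu$.

Now multiply \eqref{Hecke} on the left by $Q^h$. As $s=p^rt^{-1}$ on $V_r(L)$, we get
\[
0=p^r\sum_{a=0}^{p-1}u^a\alpha u^{-a}+Q^hs\phi t=p^h\alpha+s\phi tQ^h.
\]
Composing with $t$ on both sides gives
\begin{equation}\label{key}
tQ^ht\,\phi=-\zeta\,\phi\;t(Q/p)^ht.
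\end{equation}

We evaluate \eqref{key} at a fixed vector of $t(Q/p)^ht$. Put
\[
\Lambda(u)=\prod_{j=1,3,5,\dots}\frac{Q(u^{p^j})}{p}\in L[X]/(X^h),\qquad P_0=\Lambda(u)^hy^r.
\]
The product converges because $u^{p^j}\to1$, and $\Lambda(u)\equiv1\pmod X$. Since $ty^r=y^r$,
\[
t(Q/p)^ht\,P_0=\big(Q(u^p)/p\big)^h\Lambda(u^{p^2})^hy^r=P_0.
\]
So $w=\phi(P_0)$ satisfies
\begin{equation}\label{frob0}
tQ^ht\,w=-\zeta w.
\end{equation}

For $b\in\Z_p^\times$, the series $B(u)=(u^b-1)/(u-1)$ lies in $b+X\Z_p[[X]]$. Hence $Q(u^b)/Q(u)=B(u^p)/B(u)$ lies in $1+X\Z_p[[X]]$. Substituting $u^{p^j}$ for $u$ and multiplying, we find that $\Lambda(u^b)/\Lambda(u)\in1+X\Z_p[X]$ modulo $X^h$. Since $\diag(a,d)P_0=d^r\Lambda(u^{a/d})^hy^r$, this gives
\begin{equation}\label{torus0}
\diag(a,d)\,w\in d^r\big(1+X\Z_p[X]\big)w.
\end{equation}

The vector $P_0$ generates $V_r(L)$ over $L[u]$, so $w$ determines $\phi$. By \eqref{ES}, these vectors $w$ form a subspace $W\subset\Pi(L)$ of dimension $2m_p(0,k,\chi,N)$. The unit ball $W\cap\Pi(\OO)$ of the supremum norm is a lattice in $W$. Its image $\bar W$ in $\Pi(\F)$ is its quotient by $\varpi$, and so has the same dimension as $W$. Reducing \eqref{frob0} and \eqref{torus0} gives \eqref{frob} and \eqref{torus}.
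\end{proof}

\section{Mod $p$ representations}
\subsection{Removing the weight}
Since $X^{p^j}=u^{p^j}-1$ on $\Pi(\F)$, every vector is killed by a power of $X$. For $b\in\Z_p$, the matrix $\mat1b01$ acts as $(1+X)^b$. For $F\neq0$, let $\ell(F)$ be the largest $n$ with $X^nF\neq0$. From $tX=X^pt$ we get
\[
p\,\ell(F)\leq\ell(tF)\leq p\,\ell(F)+p-1.
\]

Let $0\neq w\in\bar W$. Put $w_0=w$ and $w_1=X^{(p-1)h}tw_0$, so that $tw_1=-\zeta w_0$ by \eqref{frob}. For $i=0,1$ define
\[
n_i=\ell(w_i),\qquad e_i=\ell(tw_i)-pn_i\in\{0,\dots,p-1\},\qquad v_i=X^{n_i}w_i\neq0.
\]
The two equations linking $w_0$ and $w_1$ give
\begin{equation}\label{lengths}
n_1=pn_0+e_0-(p-1)h,\qquad n_0=pn_1+e_1.
\end{equation}
As $X^{e_i}tv_i=X^{pn_i+e_i}tw_i$, it follows that
\begin{equation}\label{small}
X^{e_0}tv_0=v_1,\qquad X^{e_1}tv_1=-\zeta v_0,\qquad Xv_0=Xv_1=0.
\end{equation}

\begin{lem}\label{digits}
If $p+1\nmid h$, then
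\[
e_0+e_1=p-1,\qquad r=n_0+n_1=(p+1)n_1+e_1.
\]
In that case the $n_i$ and $e_i$ do not depend on $w$, and $\min(e_0,e_1)=k'-2$ with $k'$ as in \eqref{kprime}. If $p+1\mid h$, then $n_0$ takes at most two values as $w$ varies.
\end{lem}
\begin{proof}
Put $c=h-n_0-n_1$. Adding the equations \eqref{lengths} gives $e_0+e_1=(p-1)c$, so $c\in\{0,1,2\}$. The second equation gives
\[
h=(p+1)n_1+e_1+c.
\]
If $c=0$ then $e_1=0$, and if $c=2$ then $e_1=p-1$. In each of these two cases $p+1\mid h$, and $n_1$ and $n_0$ are determined. If $c=1$, then $e_1+1\in\{1,\dots,p\}$ is the remainder of $h$ modulo $p+1$, and $e_0+1=p-e_1$ is the remainder of $-h$. All the assertions follow.
\end{proof}

For $m\geq1$, let $J_m=\mat{1+p\Z_p}{\Z_p}{p^m\Z_p}{1+p\Z_p}\subset K$.

\begin{lem}\label{level}
For $a,d\in\Z_p^\times$ we have $\diag(a,d)v_i=a^{n_i}d^{r-n_i}v_i$. Moreover, $J_1$ fixes $v_0$ and $v_1$.
\end{lem}
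\begin{proof}
Conjugation by $\diag(a,d)$ takes $X$ to $(1+X)^{a/d}-1\equiv(a/d)X\pmod{X^2}$. Together with \eqref{torus} and $X^{n_0+1}w_0=0$, this gives the formula for $v_0$. The formula for $v_1=X^{e_0}tv_0$ follows in the same way, because $n_1\equiv n_0+e_0\pmod{p-1}$.

Thus $v_0$ and $v_1$ are fixed by the upper triangular elements of $J_1$. Their stabilizers are open, so they are fixed by $J_m$ for some $m$. Suppose that $m\geq2$. Then $tv_i$ is fixed by
\[
tJ_mt^{-1}=J_{m-1}\cap K(p).
\]
This group is normalized by $u$, so it also fixes $X^{e_i}tv_i$. By \eqref{small} it fixes $v_0$ and $v_1$. Together with $u$ it generates $J_{m-1}$, which therefore fixes both vectors. By descent we reach $m=1$.
\end{proof}

\subsection{Recognizing a low weight}
The following presentation of $V_e(\F)$ is standard; we include a proof.

\begin{lem}\label{weight}
Let $0\leq e\leq p-2$. Let $z$ be a vector in an $\F[\GL_2(\F_p)]$-module $M$ such that $X^{e+1}z=0$ and $\mat a0cd z=d^ez$ for all invertible lower triangular matrices. Then there is a unique equivariant map $\psi:V_e(\F)\to M$ with $\psi(y^e)=z$.
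\end{lem}
\begin{proof}
We may assume that $M$ is generated by $z$ subject only to these relations. The generator $y^e$ of $V_e(\F)$ satisfies them, so $M$ surjects onto $V_e(\F)$. It suffices to show that $\dim M\leq e+1$.

The vector $gz$ depends only on the linear form $l=gy$; call it $[l]$. We have $[cl]=c^e[l]$ for $c\in\F_p^\times$. So $M$ is spanned by $[x]$ and the vectors $[y+jx]=u^jz$. Applying $\mat0110$ to $X^{e+1}[y]=0$ gives
\[
\sum_{j=0}^{e+1}(-1)^j\binom{e+1}{j}[x+jy]=0.
\]
Since $e+1<p$, this writes $[x]$ in terms of the $u^jz$. Hence $M=\F[X]z$, which has dimension at most $e+1$.
\end{proof}

\section{Proof of Theorem~\ref{mainthm}}\label{final}
We first prove a statement which covers all primes and weights.

\begin{thm}\label{strong}
Let $p\nmid N$ be any prime and let $k\geq2$.
\begin{enumerate}
\item If $p+1\nmid k-1$ and $k'$ is given by \eqref{kprime}, then
\[
2m_p(0,k,\chi,N)\leq\dim_\F\ker\big(\T\mid\Symb_{k'}(\F)\big).
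\]
\item In all cases $m_p(0,k,\chi,N)\leq\dim_\F\Pi(\F)^{J_1}$, which is finite and independent of $k$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) By Lemma~\ref{digits}, we can fix $i$ such that $e_i$ equals $e:=k'-2$ for every nonzero $w\in\bar W$. Note that $e\leq\lfloor(p-1)/2\rfloor\leq p-2$.

Let $\nu:G\to\F_p^\times$ send $g$ to the reduction of the unit $p^{-v_p(\det g)}\det g$. This character is trivial on $\Gamma$. So multiplication by the function $\nu$ is an automorphism of the vector space $\Pi(\F)$. It satisfies $g(\nu F)=\nu(g)\,\nu\cdot gF$, and in particular commutes with $u$, $t$, $s$ and $J_1$. Put
\[
v=\nu^{-n_i}v_i,\qquad z=tv.
\]
Since $n_i$ does not depend on $w$, the map $w\mapsto z$ is linear on $\bar W$. It is injective because $v_i\neq0$ for $w\neq0$. By \eqref{small} and $e_0+e_1=p-1$,
\begin{equation}\label{last}
Xv=0,\qquad X^{e+1}z=0,\qquad X^{p-1-e}\,tX^ez=-\zeta v.
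\end{equation}

By Lemma~\ref{level}, $z$ is fixed by $tJ_1t^{-1}$, which contains $K(p)$ and the lower unipotent matrices of $K$. Also $\diag(a,d)z=d^{r-2n_i}z=d^ez$, because $r-2n_i=n_{1-i}-n_i\equiv e\pmod{p-1}$ by \eqref{lengths}. Lemma~\ref{weight} now gives a unique $\psi\in\Hom_K(V_e(\F),\Pi(\F))$ with $\psi(y^e)=z$.

We have $e!\,\psi(x^e)=X^ez$. Moreover $su^{-a}x^e=x^e$ and $tx^e=p^ex^e$. So \eqref{Hecke} and \eqref{last} give
\[
e!\,(\T\psi)(x^e)=X^{p-1}tX^ez+p^esX^ez=-\zeta X^ev+p^esX^etv.
\]
If $e>0$, both terms vanish. If $e=0$, they cancel because $stv=\zeta v$. As $x^e$ generates $V_e(\F)$ under $K$, we conclude that $\T\psi=0$. By Lemma~\ref{dictionary}, the map $w\mapsto\psi$ embeds $\bar W$ in the kernel of $\T$ on $\Symb_{k'}(\F)$. Proposition~\ref{vector} gives the inequality.

(2) Filter $\bar W$ by the kernels of the powers of $X$. By Lemma~\ref{digits}, at most two graded pieces are nonzero. By Lemma~\ref{level}, the appropriate power of $X$ embeds each of them in $\Pi(\F)^{J_1}$. Hence $\dim\bar W\leq2\dim\Pi(\F)^{J_1}$.
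\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Here $p+1$ is even and $k-1$ is odd, so Theorem~\ref{strong}(1) gives the first inequality.

For the second, write $H^2_c(A)$ for the cohomology with the coefficients of Theorem~\ref{classical}(3) in weight $k'$. There is a $\T$-equivariant exact sequence
\[
0\to\Symb_{k'}(\OO)/\varpi\to\Symb_{k'}(\F)\to H^2_c(\OO).
\]
By Poincar\'e duality, $H^2_c(\OO)/\varpi=H^2_c(\F)$ is the space of $\Gamma_0(N)$-coinvariants of the coefficient module. If $k'>2$ this space vanishes, because $\Gamma_1(N)$ surjects onto $\SL_2(\F_p)$, which acts irreducibly and nontrivially on $V_{k'-2}(\F)$. If $k'=2$ it vanishes unless $\chi\equiv1\pmod\varpi$, and then $\T$ acts on it by its degree $p+1$.

In every case $\T$ is invertible on the finitely generated $\OO$-module $H^2_c(\OO)$. So the kernel of $\T$ on $\Symb_{k'}(\F)$ lies in $\Symb_{k'}(\OO)/\varpi$. Its dimension is therefore at most the number of non-unit eigenvalues of $\T$ on $\Symb_{k'}(L)$, counted with multiplicity. By Theorem~\ref{classical}(2), this number is $2\bar m_p(0,k',\chi,N)$.
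\end{proof}

\end{document}
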